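\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym,slashed}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\slashed D}
\newcommand{\db}{\bar\partial}
\newcommand{\g}{\mathfrak g}
\newcommand{\hh}{\mathfrak h}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}

\title{Dirac-Harmonic Maps into Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every nontrivial homotopy class of maps from a closed spin
Riemann surface into a closed real or complex hyperbolic manifold of real
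dimension at least three contains a Dirac-harmonic map with nonzero spinor.
If the harmonic map in the class carries no harmonic spinor, the solution is
coupled. The genus, the conformal structure and the spin structure are
arbitrary.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the existence of Dirac-harmonic maps from closed Riemann
surfaces. Chen, Jost, Li and Wang \cite{CJLW} introduced these maps as a
version of the supersymmetric sigma model with commuting fields. They removed
isolated singularities and left the construction of solutions to later work.
For harmonic maps, the model answer is the theorem of Eells and Sampson
\cite{ES}: if the target is closed and nonpositively curved, every homotopy
class contains a solution. A harmonic map with the zero spinor is
Dirac-harmonic, so the corresponding question is whether a given class
contains a solution with nonzero spinor.

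Ammann and Ginoux \cite{AG} found such solutions along harmonic maps when the
index of the twisted Dirac operator is nonzero. Jost, Sun and Zhu \cite{JSZ}
took up the case of trivial index and treated certain K\"ahler targets by a
finer invariant. These solutions are \emph{uncoupled}, meaning that the map is
harmonic. Ammann \cite{Am} showed that a coupled solution can occur only where
the dimension of the Dirac kernel jumps, and asked whether any exist on closed
domains. B\'ek\'esi \cite{Be} and Jost and Zhu \cite{JZ1} gave examples, and
Jost and Zhu \cite{JZ2} then determined which classes of maps from a torus to
a closed oriented surface contain one. They minimize the energy under
constraints which force a Dirac kernel and recover the spinor from the
Lagrange multipliers. They also propose this as a general strategy, and we
follow it here. In their setting the pull-back connection is abelian, and the
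constraint is explicit and weakly closed.

We treat domains of every genus and targets with non-abelian holonomy. Our
main result (Theorem \ref{main}) is the following.

\medskip
\noindent{\it Let $M$ be a closed spin Riemann surface, and let $N$ be a
closed real or complex hyperbolic manifold of real dimension at least three.
Every nontrivial homotopy class of maps $M\to N$ contains a smooth
Dirac-harmonic map with nonzero spinor. If the harmonic map in the class
carries no harmonic spinor, then the class contains a coupled solution.}
\medskip

The first sentence of the conclusion needs no index hypothesis. The new part
is the second, where the index vanishes and no uncoupled solution with nonzero
spinor exists at all.

There are two difficulties. First, the set of maps carrying a harmonic spinor
is singular, and at a singular point a Lagrange multiplier need not come from
a spinor. We exclude this at a minimizer by a geometric argument. Second, the
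constraint need not survive weak limits: the spinor can concentrate on a
bubble, although $N$ contains no harmonic spheres. We exclude this by a strict
energy inequality. As in the work of Brezis and Coron \cite{BC} and Jost
\cite{J} on large harmonic maps, we attach a small sphere to the harmonic map
and gain energy from their interaction. Here the bubble is not explicit, and
the glued map must carry an exact harmonic spinor. We arrange this by treating
the gluing parameter as a holomorphic variable in a determinant. We also use
H\'elein's holomorphic frames \cite{He}, and oscillating variations of the
kind that yield the Goh condition in control theory \cite{AS}.

\medskip
We now fix the setting. For $\phi:M\to N$ and a section $\Psi$ of
$\Sigma M\otimes\phi^*TN$, put
\[
E(\phi)=\frac12\int_M|d\phi|^2,\qquad
L(\phi,\Psi)=2E(\phi)+\int_M(\Psi,\D\Psi).
\]
The critical points of $L$ are the \emph{Dirac-harmonic maps}. They solve
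\begin{equation}\label{DH}
\tau(\phi)=\mathcal R(\phi,\Psi),\qquad \D\Psi=0,
\end{equation}
where $\tau$ is the tension field and $\mathcal R$ is the curvature term of
\cite{CJLW}. A solution is \emph{coupled} if $\tau(\phi)\not\equiv0$. We say
that $\phi$ \emph{carries a harmonic spinor} if $\ker\D\ne0$. All manifolds
are connected. Throughout, $N$ is closed and is covered either by real
hyperbolic space of dimension $n\ge3$ (the \emph{real case}) or by complex
hyperbolic space of complex dimension $n\ge2$ (the \emph{complex case}).

In Section 2 we put the equations in holomorphic form and show how to restore
the constraint at a small cost in energy. In Section 3 we prove that
constrained minimizers are Dirac-harmonic (Theorem \ref{minDH}). In Section 4
we prove the strict inequality (Proposition \ref{strict}) and the main theorem.

\section{Maps with harmonic spinors}

Let $K$ be the canonical bundle of $M$ and $\kappa$ the square root of $K$
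given by the spin structure. We write $\la\cdot,\cdot\ra$ for the complex
\emph{bilinear} extension of the metric of $N$, and
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. For a map $\phi$ we set
\[
\begin{array}{llll}
V=\phi^*TN\otimes\C,& G=SO(n),&\g=\mathfrak{so}(V)&\text{in the real case},\\
V=\phi^*T^{1,0}N,& G=U(n),&\g=\operatorname{End}V&\text{in the complex case}.
\end{array}
\]
Thus $V^*=V$ or $V^*=\phi^*T^{0,1}N$, respectively. The endomorphisms
$R(X,Y)$ with real $X,Y$ span $\g$ over $\C$. The pull-back connection defines
a holomorphic structure $\db_\phi$ on $V$. In the real case, isomorphisms of
such bundles are understood to preserve $\la\cdot,\cdot\ra$.

Let $\xi$ be a bounded vector field along $\phi$. Parallel transport along
$s\mapsto\exp_\phi(s\xi)$ identifies $\db_{\exp_\phi\xi}$ with
$\db_\phi+a(\xi)$, where $a(\xi)$ is a $\g$-valued $(0,1)$-form. It is the
integral of the curvature along these geodesics. Since $\nabla R=0$, the
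Jacobi equation gives
\begin{equation}\label{var}
a(\xi)=a_\xi+\tfrac12R(\xi,\nabla^{0,1}\xi)
+O\big(|\xi|^3(|d\phi|+|\nabla\xi|)\big),\qquad a_\xi:=R(\xi,\db\phi).
\end{equation}

\begin{pro}\label{hol}
Let $\phi$ be smooth, $\psi\in H^0(\kappa\otimes V)$ and
$\chi\in H^0(\kappa\otimes V^*)$. Suppose that
\begin{equation}\label{EL}
dE_\phi(\xi)+\re\int_M\la\chi,a_\xi\psi\ra=0\qquad\text{for all }\xi.
\end{equation}
Then $(\phi,\Psi)$ solves \eqref{DH} for a spinor $\Psi$ with positive half
$\psi$.
\end{pro}

\begin{proof}
We have $\Sigma M=\kappa\oplus\bar\kappa$. Up to a constant and the metric
identifications, $\D$ is $\db_\phi$ on the first summand and its conjugate on
the second. For $\Psi=\psi+c\bar\chi$ with a suitable constant $c\neq0$, we
therefore have $L=2E(\phi)+2\re\int\la\chi,\db_\phi\psi\ra$. By \eqref{var},
the hypotheses say that this is stationary.
\end{proof}

In particular, $\phi$ carries a harmonic spinor exactly when
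$\kappa\otimes V$ or $\kappa\otimes V^*$ has a nonzero holomorphic section.
By Riemann--Roch and Serre duality, the two spaces of sections differ in
dimension by $\deg V$.

Embed $N$ isometrically in $\R^d$, and let $P$ be the orthogonal projection
of $\C^d$ onto $V$. For $\phi\in W^{1,2}(M,N)$ and $\psi=P\psi$, put
$\db_\phi\psi=\db\psi-(\db P)\psi$. This is a direct summand of
$\db+[P,\db P]$, a compact perturbation of $\db:W^{1,4/3}\to L^{4/3}$. Hence
it is Fredholm. Define
\[
\ZZ(M)=\{\phi\in W^{1,2}(M,N):\ \db_\phi\psi=0\text{ for some }
0\ne\psi\in L^4(\kappa\otimes V)\}.
\]
Smooth maps are dense in $W^{1,2}(M,N)$ \cite{SU}. Since $N$ is aspherical,
each $W^{1,2}$ map has a homotopy class, and this class is preserved under
weak convergence \cite{Wh}. The next lemma is essentially H\'elein's
\cite[Section 4.1]{He}.

\begin{lem}\label{frames}
For $\phi\in W^{1,2}(M,N)$, the bundles $\phi^*TN\otimes\C$ and $V$ have
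local $\db_\phi$-holomorphic frames which, together with their dual frames,
lie in $W^{1,2}\cap L^\infty$.
\end{lem}

\begin{proof}
Let $\Pi$ be the projection onto $\phi^*TN$, and consider the connection
$d+[\Pi,d\Pi]$ on $\R^d$. On a small disc, a gauge $Q\in W^{1,2}(SO(d))$
turns it into $d+*d\eta$ with $\eta\in W^{1,2}_0$ \cite[Lemma A.3]{Ri}. Then
$\Delta\eta$ is a sum of Jacobians of $W^{1,2}$ functions, so
$d\eta\in L^{2,1}$ \cite[Section 3.4]{He}. The Cauchy kernel lies in
$L^{2,\infty}$. On a smaller disc, a contraction argument therefore solves
$\db g=-(*d\eta)^{0,1}g$ with $g$ uniformly close to $1$ and $dg\in L^2$. In
the frame $Qg$, the parallel projections $\Pi$ and $P$ are holomorphic
matrices.
\end{proof}

Thus $V$ is a holomorphic bundle, and $L^4$ solutions of $\db_\phi\psi=0$ are
its holomorphic sections. We next show that a perturbation of $\db_\phi$ of
size $\delta$ can be produced at a cost only slightly larger than $\delta$.

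\begin{lem}\label{osc}
Let $\phi$ be smooth. Let $\xi$ be a smooth vector field along $\phi$ and $b$
a smooth $\g$-valued $(0,1)$-form, both compactly supported in an open set
$U$. Fix $l\in\mathbb N$. For $0\le t\le1$, $0<\delta\le1$, $k\ge1$ and
complex $|\lambda|\le1$, there are a smooth map $\phi'$ homotopic to $\phi$
and an isomorphism taking $\db_{\phi'}$ to $\db_\phi+a$, such that
\begin{align*}
\|a-ta_\xi-\delta\lambda b\|_\infty&\le C\big(t^2+t\sqrt{\delta k}+\delta/k+k^{-l}\big),\\
E(\phi')&\le E(\phi)+t\,dE_\phi(\xi)+C\big(t^2+\delta k+k^{-l}\big).
\end{align*}
Nothing is changed outside $U$, the form $a$ is continuous in $\lambda$, and
$C$ is independent of $t,\delta,k,\lambda$.
\end{lem}

\begin{proof}
By a partition of unity, write
\[
b=\sum_{j\in J}R(X_j,Y_j)\db\theta_j,\qquad
ib=\sum_{j\in J'}R(X_j,Y_j)\db\theta_j,
\]
with disjoint finite sets $J,J'$. Here $X_j,Y_j$ are real vector fields
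supported in coordinate discs in $U$, and $\theta_j$ is a real linear
coordinate. After rescaling $\theta_j$ and $X_j$, we may assume that
$\theta_j\pm\theta_{j'}$ has no critical points on the common support for
$j\ne j'$. Put $\lambda_j=\re\lambda$ on $J$ and $\lambda_j=\im\lambda$ on
$J'$. Let $\phi'=\exp_\phi(t\xi+\xi_1)$, where
\[
\xi_1=\sqrt{2\delta/k}\ \sum_j\big(X_j\cos k\theta_j+\lambda_jY_j\sin k\theta_j\big).
\]
Integration by parts gives $dE_\phi(\xi_1)=O(k^{-l})$. The energy estimate
then follows from Taylor's formula.

The leading diagonal terms in $\frac12R(\xi_1,\nabla^{0,1}\xi_1)$ sum to
$\delta\lambda b$. So \eqref{var} gives
\[
a(t\xi+\xi_1)=ta_\xi+\delta\lambda b+\sum_\nu c_\nu e^{ik\vartheta_\nu}
+O\big(t^2+t\sqrt{\delta k}+\delta/k\big).
\]
The phases $\vartheta_\nu$ are real and have no critical points, so
$\db\vartheta_\nu\ne0$. The amplitudes $c_\nu$ and their derivatives are
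$O(\delta+\sqrt{\delta/k})$. Dividing by $ik\db\vartheta_\nu$ and iterating
$l$ times, we find a section $\gamma$ of $\g$, supported in $U$, with
\[
\db\gamma=-\sum_\nu c_\nu e^{ik\vartheta_\nu}+O(k^{-l}),\qquad
\gamma=O\big((\delta+\sqrt{\delta/k})/k\big).
\]
Conjugation by $e^\gamma$ removes the oscillating sum. The commutator terms
that it creates are within the stated error.
\end{proof}

Taking $\delta=t^{1+\varepsilon}$ and $k=t^{-\varepsilon/2}$ with
$0<\varepsilon\le\frac14$, and $l$ large, we obtain as $t\to0$
\begin{equation}\label{cheap}
a=ta_\xi+t^{1+\varepsilon}(\lambda b+o(1)),\qquad
E(\phi')\le E(\phi)+t\,dE_\phi(\xi)+o(t),
\end{equation}
uniformly in $\lambda$.

Let $T(x)$ be a holomorphic family of Fredholm operators of index zero. Choose
$Q$ of finite rank with $T(0)+Q$ invertible. Near $0$, the holomorphic function
$f(x)=\det\big(1-Q(T(x)+Q)^{-1}\big)$ vanishes exactly where $T(x)$ has a
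kernel. We call $f$ a \emph{local determinant}. We shall find its zeros as
follows.

\begin{lem}\label{wind}
Let $f_m\ne0$ be a continuous homogeneous polynomial of degree $m\ge1$ on a
complex Banach space, let $f_m(x_0)=0$, and put $\varepsilon=1/(4m)$. Every
dense subspace contains a vector $b$ with the following property. If $F_t$ is
continuous on $\{|\lambda|\le1\}$ and, uniformly as $t\downarrow0$,
\[
F_t(\lambda)=f_m\big(tx_0+t^{1+\varepsilon}(\lambda b+o(1))\big)+O(t^{m+1/2}),
\]
then $F_t$ has a zero for all small $t$.
\end{lem}

\begin{proof}
Let $q$ be the lowest nonzero homogeneous part of $f_m(x_0+\cdot)$. Its degree
$j$ satisfies $1\le j\le m$. Choose $b$ with $q(b)\ne0$. Then
$t^{-m-j\varepsilon}F_t\to\lambda^jq(b)$ uniformly, so $F_t$ has winding
number $j$ on the unit circle.
\end{proof}

\section{Geometric aspects: constrained minimizers}

We call $\phi\in\ZZ(M)$ a \emph{constrained minimizer} if it has least energy
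among the maps in $\ZZ(M)$ homotopic to it. A \emph{multiplier} is a
holomorphic section $\omega$ of $K\otimes\g^*$ such that
\begin{equation}\label{mult}
dE_\phi(\xi)+\re\int_M\la\omega,a_\xi\ra=0\qquad\text{for all }\xi.
\end{equation}
In the real case we identify $\g^*$ with $\Lambda^2V$ by
$\la\ell\wedge u,X\ra=\la u,X\ell\ra$. Until Theorem \ref{minDH}, the surface
$M$ may be a sphere.

\begin{pro}\label{lagr}
Let $\phi$ be a constrained minimizer, $D$ an effective divisor (possibly
zero), and $0\ne\psi\in H^0(\kappa(-D)\otimes V)$. In the real case assume:
\begin{itemize}
\item[$(*)$] every $\chi\in H^0(\kappa(D)\otimes V)$ with $\psi\wedge\chi=0$
equals $\eta\psi$ for some $\eta\in H^0(\mathcal O(2D))$.
\end{itemize}
Then \eqref{EL} holds weakly for some $\chi\in H^0(\kappa(D)\otimes V^*)$.
\end{pro}

\begin{proof}
Consider $\db_\phi:W^{1,4/3}\to L^{4/3}$ on $\kappa(-D)\otimes V$. Its
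cokernel is dual to $\mathcal C=H^0(\kappa(D)\otimes V^*)$. Fix complements of
its kernel and of its range. For small $a\in L^2$, the Lyapunov--Schmidt
reduction gives $\psi(a)$ near $\psi$ such that
$F(a)=(\db_\phi+a)\psi(a)$ lies in the complement of the range. Both depend
holomorphically on $a$, and
\[
\int\la\chi,F(a)\ra=\int\la\chi,a\psi(a)\ra\qquad(\chi\in\mathcal C).
\]
In the real case, $\int\la\eta\psi(a),F(a)\ra=
\frac12\int\eta\,\db\la\psi(a),\psi(a)\ra=0$ for all
$\eta\in H^0(\mathcal O(2D))$. Let $\mathcal C_1\subset\mathcal C$ be a
complement of $H^0(\mathcal O(2D))\psi$ in the real case, and let
$\mathcal C_1=\mathcal C$ in the complex case. Then, for small $a$, $F(a)$
vanishes as soon as its restriction $F_1(a)\in\mathcal C_1^*$ does. Moreover,
for $0\ne\chi\in\mathcal C_1$ the functional $X\mapsto\la\chi,X\psi\ra$ on
$\g$ is nonzero almost everywhere.

For smooth $v:M\to\R^d$ put $\xi=\Pi v$ and
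\[
\Phi(v)=\big(E(\exp_\phi\xi),\,F_1(a(\xi))\big).
\]
On every finite-dimensional space of such $v$, the map $\Phi$ is smooth near
$0$. It is not open at $0$, since by minimality it omits the values $(e,0)$
with $e<E(\phi)$. If the conclusion fails, every covector annihilating the
image of $d\Phi_0$ has the form $(0,\chi)$.

We claim that for $\chi\neq0$ the Hessian of $\re\la\chi,F_1\ra$ is negative
definite on spaces of arbitrarily large dimension. By \eqref{var}, it equals
\[
\re\int\la\chi,R(\xi,\nabla^{0,1}\xi)\psi\ra+O(\|v\|_\infty^2).
\]
In any coordinate disc we can choose constant vectors $X,Y\in\R^d$, a real
coordinate $\theta$ and a smooth compactly supported function $\rho$ with
\[
c=\re\int\rho^2\la\chi,R(\Pi X,\Pi Y)\db\theta\,\psi\ra<0.
\]
On $v=\rho(X\cos k\theta+Y\sin k\theta)$ the Hessian is $ck+O(1)$. If we use
several disjoint discs, the mixed terms are $O(1)$. This proves the claim.

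We now apply \cite[Theorem 20.3]{AS}. It states that a smooth map is open at a
point of corank $c'$ if, for each nonzero covector annihilating the image of
the differential, the corresponding Hessian has negative index at least $c'$
on the kernel of the differential. That kernel has finite codimension here. By
compactness of the unit sphere of covectors, one finite-dimensional space of
$v$'s serves for all of them. So $\Phi$ is open at $0$, a contradiction.
\end{proof}

\begin{cor}\label{reg}
Every constrained minimizer is real analytic.
\end{cor}

\begin{proof}
Take $0\neq\psi\in H^0(\kappa\otimes V)$ and let $D$ be its zero divisor. As a
section of $\kappa(-D)\otimes V$, $\psi$ has no zeros, so $(*)$ holds. We
obtain a multiplier $\omega$, which is bounded by Lemma \ref{frames}. Hence
$\nabla_{\bar z}\phi_z=O(|d\phi|)$ weakly. In a holomorphic frame, the
components of $\phi_z$ thus have $\db$-derivative in $L^2$. So
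$d\phi\in L^s$ for all $s<\infty$. The pair $(\phi,\omega)$ solves an elliptic
system with analytic coefficients. It is smooth by the usual bootstrap, and
analytic by \cite{Mo}.
\end{proof}

Call a smooth $\g$-valued $(0,1)$-form $a$ \emph{tangent} if there are forms
$a_t=ta+O(t^2)$ in $L^\infty$ such that $\db_\phi+a_t$ has a kernel on
$\kappa\otimes V$ for small $t>0$.

\begin{lem}\label{tangent}
Let $\phi$ be a constrained minimizer with $\deg V=0$, and let $S$ be a complex
vector space of tangent forms. Then there is a multiplier $\omega$ with
$\int\la\omega,a\ra=0$ for all $a\in S$.
\end{lem}

\begin{proof}
Let $f$ be a local determinant of $\db_\phi+a:W^{1,2}\to L^2$, for $a\in L^4$.
If $f\equiv0$, then $\phi$ is harmonic and we take $\omega=0$. Otherwise let
$f_m$ be the lowest homogeneous part of $f$.

Suppose that $a_\xi=a+\db\gamma$ with $a\in S$. Conjugating $\db_\phi+a_t$ by
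$e^{t\gamma}$ shows that $a_\xi$ is tangent. Hence $f_m(a_\xi)=0$. By
\eqref{cheap} and Lemma \ref{wind}, $\ZZ(M)$ contains maps homotopic to $\phi$
with energy at most $E(\phi)+t\,dE_\phi(\xi)+o(t)$. The same holds for $-\xi$,
so $dE_\phi(\xi)=0$.

Thus $dE_\phi(\xi)$ depends only on the class of $a_\xi$ in $H^1(M,\g)/[S]$.
Extend it to a real linear functional on this space. It is then the real part
of a complex linear functional, and Serre duality gives $\omega$.
\end{proof}

\begin{thm}\label{minDH}
Let $M$ have positive genus, and let $\phi$ be a constrained minimizer. Then
$(\phi,\Psi)$ is Dirac-harmonic for some $\Psi\not\equiv0$.
\end{thm}

\begin{proof}
If $\phi$ is harmonic, apply Proposition \ref{hol} with $\chi=0$. In the
complex case, apply Proposition \ref{lagr} with $D=0$. So assume that we are
in the real case and that $\tau(\phi)\not\equiv0$.

Let $H=H^0(\kappa\otimes V)$, and let $B$ be the divisor of common zeros of
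$H$. If $\dim H=1$, then $(*)$ holds with $D=0$. Suppose that the values of
$H$ span at least two dimensions at some point, and hence at all but finitely
many points. By a dimension count, a generic $\psi\in H$ has no zeros as a
section of $\kappa(-B)\otimes V$. Then every $\chi\in H$ with
$\psi\wedge\chi=0$ is a constant multiple of $\psi$, and again $(*)$ holds
with $D=0$.

There remains the case
\[
H=H^0(\kappa\otimes\mathcal L),\qquad \dim H\ge2,
\]
where $\mathcal L\subset V$ is a holomorphic line subbundle. We show in five
steps that this is impossible.

\step{1} {\it Notation.} Let $\Omega$ be the real affine space of multipliers
with values in $K\otimes(\mathcal L\wedge V)$. Locally, let $\ell$ generate
$\mathcal L$, and put
\[
p=\phi_{\bar z},\qquad \beta=\la\ell,p\ra,\qquad \tau_0=\nabla_z\phi_{\bar z}.
\]
The vector $\tau_0$ is real and is a positive multiple of $\tau(\phi)$. Write
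an element of $\Omega$ as a fixed constant times $\ell\wedge u\,dz$. Since the
curvature is constant, the constant can be chosen so that \eqref{mult} reads
\begin{equation}\label{v}
\tau_0=\re v,\qquad v:=\beta u-\la u,p\ra\ell.
\end{equation}
Note that $\la v,p\ra=0$. Also $\la v,w\ra=\beta\la u,w\ra$ for
$w\in\mathcal L^\perp$. We call a vector $w$ \emph{null} if $\la w,w\ra=0$.

Let $g_M$ be the genus of $M$ and $\mathcal P=\kappa\otimes\mathcal L$. Since
$h^0(\mathcal P-B)=h^0(\mathcal P)\geq2$, Riemann--Roch gives
\[
\deg B\le h^0(K-\mathcal P+B)\le g_M-1.
\]
Hence we can fix $0\ne\eta\in H^0(K(-B))$.

A base point free pencil in $|\mathcal P-B|$ defines a map $M\to\C P^1$ of
degree at least two. Taking a generic fibre, we find $\psi\in H$ whose zero
divisor is $B+x_1+\dots+x_j$, with $j\ge2$ distinct points $x_i$ outside any
prescribed set of measure zero. All our data are real analytic. So we may
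always assume that those quantities under discussion which are not identically
zero are nonzero at all the $x_i$. This applies in particular to $\tau_0$,
$\eta$, $\beta$ and $\la\ell,\ell\ra$. Near $x_i$ we use a coordinate $z$
centred at $x_i$, and take $\ell=\psi/z$.

\step{2} {\it The following statements hold.}
\begin{itemize}
\item[(a)] Given null vectors $w_i\in\mathcal L^\perp_{x_i}$, some element of
$\Omega$ satisfies $\la u(x_i),w_i\ra=0$ for all $i$.
\item[(b)] Given $w_i\in\mathcal L^\perp_{x_i}$ with
$\la w_i,w_i\ra=\eta(x_i)$, some element of $\Omega$ satisfies
$\sum_i\la u(x_i),w_i\ra=0$.
\item[(c)] Let $w$ be a real analytic section of $\mathcal L^\perp$, possibly
twisted by a line bundle. If $\la u,w\ra$ is the same for all elements of
$\Omega$, then it vanishes identically.
\end{itemize}

Extend $w_i$ to a local holomorphic section of $\kappa\otimes\mathcal L^\perp$,
with $\la w_i,w_i\ra=0$ in case (a) and $\la w_i,w_i\ra=\eta$ in case (b). In
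(b) this is done by rescaling any extension. In (a) we use the implicit
function theorem if $w_i\notin\mathcal L$. If $0\ne w_i\in\mathcal L$, then
$\mathcal L$ is null everywhere and we take a multiple of $\ell$.

Let $\rho_i$ be a cut-off function equal to $1$ near $x_i$. Consider the
sections $\sigma=\sum s_i\rho_iw_i$. In (a) the $s_i\in\C$ are arbitrary, and
we put $\eta'=0$. In (b) they all equal some $s\in\C$, and we put
$\eta'=s^2\eta$. Let $S$ be the space of smooth $\g$-valued $(0,1)$-forms $a$
which vanish near the zeros of $\psi$ and satisfy $a\psi=-\db\sigma$ for such
a $\sigma$. Every $\sigma$ occurs. Indeed, if $\psi\neq0$ and
$\la r,\psi\ra=0$, the skew endomorphism
\begin{equation}\label{skew}
X\longmapsto\big(\la X,\bar\psi\ra r-\la X,r\ra\bar\psi\big)/|\psi|^2
\end{equation}
sends $\psi$ to $r$.

We show that each $a\in S$ is tangent. Near $x_i$ put $\psi_t=\psi+t\sigma$.
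Near a point of $B$, choose a holomorphic null section $y$ with
$\la y,\ell\ra\ne0$, and put $\psi_t=\psi+t^2\eta'y/(2\la\psi,y\ra)$. These
sections are holomorphic and satisfy
\begin{equation}\label{norm}
\la\psi_t,\psi_t\ra=\la\psi,\psi\ra+t^2\eta'.
\end{equation}
Extend them to $M$ in the form $\psi+t\sigma+O(t^2)$. Then \eqref{norm} holds
up to an error $O(t^2)$ supported away from the zeros of $\psi$. By the
implicit function theorem, adding a multiple of $\bar\psi$ of size $O(t^2)$
removes this error. Now $(\db_\phi+ta)\psi_t$ is $O(t^2)$ and vanishes near
the zeros of $\psi$. It is orthogonal to $\psi_t$, because the right side of
\eqref{norm} is holomorphic. By \eqref{skew} for $\psi_t$, a correction of
$ta$ of size $O(t^2)$ cancels it. Thus $a$ is tangent.

Lemma \ref{tangent} gives a multiplier annihilating $S$. It annihilates the
forms with $a\psi=0$, so it belongs to $\Omega$. Near $x_i$ it is a constant
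times $\psi\wedge(u/z)$. By the Cauchy formula, its pairing with $a\in S$ is a
nonzero constant times $\sum s_i\la u(x_i),w_i\ra$. This proves (a) and (b).

For (c), use (a) if $\la w,w\ra\equiv0$. Otherwise use (b) with
$w_i=c_iw(x_i)$ for suitable $c_i\neq0$, and use it again with $c_1$ replaced
by $-c_1$. In either case $\la u,w\ra(x_1)=0$. By the choice of $x_1$, this
proves (c).

\step{3} {\it We have $\beta\not\equiv0$, and $v$ is normal to $d\phi(TM)$ for
every element of $\Omega$.}

Suppose that $\beta\equiv0$. Then $p\in\mathcal L^\perp$ and
$v=-\la u,p\ra\ell$. If $\mathcal L\ne\bar{\mathcal L}$, then $\tau_0$
determines $\la u,p\ra$, and (c) gives $\tau_0=0$. If
$\mathcal L=\bar{\mathcal L}$, a local real unit section $e$ of $\mathcal L$
is parallel, since $\mathcal L$ is holomorphic. Differentiating
$\la p,e\ra=0$ gives $\la\tau_0,e\ra=0$, and again $\tau_0=0$. So
$\beta\not\equiv0$.

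Next take $w=\beta\bar p-\la\bar p,\ell\ra p\in\mathcal L^\perp$. Then
$\la u,w\ra=\la v,\bar p\ra=2\la\tau_0,\bar p\ra$, and this vanishes by (c).
So $v$ is orthogonal to both $p$ and $\bar p$. In particular the Hopf
differential $\la\phi_z,\phi_z\ra dz^2$ is holomorphic.

Let $\Omega_0$ be the space of differences of elements of $\Omega$. Its
elements have $v=iy$ with $y$ real and normal. We claim that
\begin{equation}\label{inj}
\text{evaluation of $y$ at a generic point is injective on $\Omega_0$.}
\end{equation}
Work on an open set where $\beta\neq0$ and the evaluation has maximal rank.
There $\ell\wedge u=\ell\wedge v/\beta$. Choose elements $\omega_\nu\in\Omega_0$
whose fields $y_\nu$ form a basis of the image at each point of a smaller open
set. The $\omega_\nu$ are then pointwise independent over $\C$, and every
element of $\Omega_0$ is a combination of them with real functions as
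coefficients. These functions are holomorphic, hence constant. Now \eqref{inj}
follows from the identity theorem.

\step{4} {\it Either $d\phi$ has generic rank one and
$\mathcal L=\bar{\mathcal L}$, or $d\phi$ has generic rank two and
$\mathcal L$ is null and tangent to $\phi$.}

Suppose that the generic rank is two. At $x_1$ split $\ell=\ell^T+\ell^\perp$
into tangential and normal parts. Then $\ell^T\ne0$, since $\beta\neq0$. Let
$e$ be a real normal vector. The vector $w=e+w^T$, with $w^T$ tangential, is
null and orthogonal to $\ell$ when
\[
\la w^T,\ell^T\ra=-\la e,\ell^\perp\ra,\qquad \la w^T,w^T\ra=-|e|^2.
\]
These equations can be solved in the complexified tangent plane if $\ell^T$ is
not null. They can also be solved if $\ell^T$ is null and
$\la e,\ell^\perp\ra\ne0$. When they can be solved, (a) gives
$0=\re\la v,w\ra=\la\tau_0,e\ra$. Since $\tau_0(x_1)$ is normal and nonzero,
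$\ell^T$ must be null and $\ell^\perp=0$. By the choice of $x_1$, this holds
at all generic points.

Suppose that the generic rank is one. Then $V$ is flat. Away from the zeros of
the Hopf differential, we have locally $\phi=c\circ\theta$, with $\theta$
harmonic and $c$ an analytic unit speed curve. Continue $\theta$ to the
universal cover of this punctured surface, and continue $c$ to the interval
formed by the values of $\theta$. Deck transformations act by
$\theta\mapsto\pm\theta+s$, and then $c(\pm\theta+s)=c(\theta)$. The minus
sign is impossible, as it gives $c'(s/2)=0$. The periods $s$ form a discrete
group. So the holonomy of $V$ is cyclic, and $V$ is a sum of flat line
bundles. Only one summand can have sections after tensoring with $\kappa$, and
it is $\mathcal L$. The flat subbundle $\bar{\mathcal L}\cong\mathcal L^{-1}$
has equally many such sections by Riemann--Roch. Hence
$\mathcal L=\bar{\mathcal L}$.

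\step{5} {\it Both alternatives are impossible.}

Let $W$ be the real orthogonal complement of $\re\ell$ and $\im\ell$. In both
alternatives, orthogonal projection from the normal space to $W$ is injective
at generic points. In rank one this is because $\beta\ne0$.

First let $\dim W\ge2$. Take orthonormal $e,e'\in W_{x_1}$. By \eqref{inj},
there is $\hat e\in W_{x_2}$ with $\la y(x_1),e\ra=\la y(x_2),\hat e\ra$ on
$\Omega_0$. Choose $\hat e'\in W_{x_2}$ orthogonal to $\hat e$ and of the same
length. Apply (a) with $w_1=e\pm ie'$, $w_2=\hat e+i\hat e'$, and the other
$w_i$ equal to zero. We obtain $v_\pm=\tau_0+iy_\pm$ with
\[
\la y_\pm(x_1),e\ra=\mp\la\tau_0(x_1),e'\ra,\qquad
\la y_\pm(x_2),\hat e\ra=-\la\tau_0(x_2),\hat e'\ra.
\]
Since $y_+-y_-$ comes from $\Omega_0$, subtraction gives
$\la\tau_0(x_1),e'\ra=0$. As $e'$ is an arbitrary unit vector in $W_{x_1}$, we
get $\tau_0(x_1)=0$, a contradiction.

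The remaining case is $n=3$ with $\mathcal L$ null and tangent. Let $\nu$ be a
unit section of $W$. It is defined up to sign, and globally on a double cover
of $M$, on which we compute if necessary. By Step 3, all elements of $\Omega$
take values in $\mathcal L\wedge\nu$. If $\Omega$ is a single point, (c) with
$w=\nu$ gives $\tau_0=0$. Otherwise \eqref{inj} gives $\Omega_0=\R\omega_1$.
Then $\Omega=\{(g+s)\omega_1:s\in\R\}$ for a meromorphic function $g$. We
claim that $g$ is constant.

Normalize $\ell$ so that $\omega_1$ corresponds to $\ell\wedge\nu$. Since
$\mathcal L^\perp$ is holomorphic, $\nabla_{\bar z}\nu\in\mathcal L$, and so
$\nabla_{\bar z}\ell=0$. By \eqref{v}, $\beta$ is purely imaginary and
$\tau_0=\re(g\beta)\nu$. Put
\[
q=\la\ell,\phi_z\ra,\qquad \mu=\la\nabla_z\ell,\nu\ra.
\]
These are holomorphic quadratic differentials. For $q$ this holds because
$\tau_0$ is normal. For $\mu$ it holds because $R(\phi_{\bar z},\phi_z)\ell$ is
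tangent and $\la\nabla_z\ell,\ell\ra=0$. From
$\phi_z=(\bar\beta\ell+q\bar\ell)/|\ell|^2$ we obtain
\[
\la\phi_z,\phi_z\ra=2q\bar\beta/|\ell|^2,\qquad
\la\tau_0,\nu\ra=q\bar\mu/|\ell|^2.
\]
Since $\tau_0\not\equiv0$, neither $q$ nor $\mu$ vanishes identically. The
meromorphic function $q/\mu$ is real, and the meromorphic function
$\bar\beta/|\ell|^2$ is imaginary. Hence $q=c_1\mu$ and $\beta=ic_2|\ell|^2$
with nonzero real constants $c_1,c_2$. Comparing the two expressions for
$\tau_0$ gives
\[
\im g=-\frac{c_1}{c_2}\,\frac{|\mu|^2}{|\ell|^4}.
\]
Thus $g$ omits a half-plane, and so it is constant. It is not real, so
$g+s\neq0$ for all real $s$. Applying (b) with $w_i$ proportional to $\nu$, and
changing the sign of $w_1$, we find $\omega_1(x_1)=0$. This contradicts the
choice of $x_1$.
\end{proof}

\section{Analytic aspects: bubbling and existence}

We first describe how the constraint can be lost in a weak limit.

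\begin{lem}\label{conc}
Let $\phi_j\in\ZZ(M)$ converge weakly to $\phi$ in $W^{1,2}$. Then either
$\phi\in\ZZ(M)$, or there is $\phi'\in\ZZ(S^2)$ with
$\limsup E(\phi_j)\ge E(\phi)+E(\phi')$.
\end{lem}

\begin{proof}
Take $\psi_j\in\ker\db_{\phi_j}$ with $\|\psi_j\|_{L^4}=1$. These sections are
bounded in $W^{1,4/3}$, so a subsequence converges strongly in $L^2$. Hence the
equation $\db\psi_j=(\db P_j)\psi_j$ passes to the limit. If the limit of
$\psi_j$ is nonzero, then $\phi\in\ZZ(M)$. Assume that it is zero.

We use Hedberg's argument \cite{Hed}. For $u\in W^{1,4/3}(\R^2)$ let
$[u]=\sup_{x,r}r^{-3/2}\int_{B_r(x)}|u|$. If $\mathcal M$ is the maximal
operator, then $|u(x)|\le Cr\mathcal M(\nabla u)(x)+r^{-1/2}[u]$ for all $r$.
Optimizing in $r$ and integrating gives
\[
\|u\|_{L^4}^4\le C\|\nabla u\|_{L^{4/3}}^{4/3}\,[u]^{8/3}.
\]
Apply this to the $\psi_j$, cut off in coordinate discs. We find balls with
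$r_j^{-3/2}\int_{B_{r_j}(x_j)}|\psi_j|\ge c>0$, and necessarily $r_j\to0$.

A subsequence of $\phi_j(x_j+r_jz)$ and $r_j^{1/2}\psi_j(x_j+r_jz)$ converges
locally weakly to a pair $(\phi',\psi')$ on $\C$. Here $E(\phi')<\infty$,
$0\neq\psi'\in L^4$ and $\db_{\phi'}\psi'=0$. By conformal invariance,
$\phi'\in W^{1,2}(S^2,N)$ and $\psi'\in L^4(S^2)$. The equation extends across
$\infty$, because the gradients of standard cut-off functions at a point tend
to zero in $L^{4/3}$. The energy inequality follows from lower semicontinuity,
applied inside and outside a small disc around $\lim x_j$.
\end{proof}

\begin{cor}\label{sphere}
The infimum $E_S$ of $E$ on $\ZZ(S^2)$ is finite and positive. It is attained
by a real analytic map which is not harmonic.
\end{cor}

\begin{proof}
Start from a constant map on $S^2$. Choose a smooth $\g$-valued form $b$ such
that $\db+\frac12b$ defines the sum of a trivial bundle with
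$\mathcal O(2)\oplus\mathcal O(-2)$ in the real case, or with
$\mathcal O(1)\oplus\mathcal O(-1)$ in the complex case. On $\kappa\otimes V$,
the operator $\db+\lambda b$ is invertible at $\lambda=0$ but not at
$\lambda=\frac12$. So a local determinant has an isolated zero at
$\lambda=\frac12$. Apply Lemma \ref{osc} with $t=0$, $\delta=1$ and $k$ large.
The zero persists because its winding number is positive. Hence
$\ZZ(S^2)\ne\emptyset$.

For a minimizing sequence, either alternative in Lemma \ref{conc} provides a
minimizer. It is analytic by Corollary \ref{reg}. It is nonconstant, since
$H^0(S^2,\kappa)=0$. So it is not harmonic, as $N$ has negative curvature.
\end{proof}

\begin{pro}\label{strict}
Let $\phi_1:M\to N$ be a smooth nonconstant map which carries no harmonic
spinor. Then some map in $\ZZ(M)$ homotopic to $\phi_1$ has energy less than
$E(\phi_1)+E_S$.
\end{pro}

\begin{proof}
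Let $\phi_2$ be the minimizer of Corollary \ref{sphere}.

\step{1} {\it The glued map and its energy.}
Choose a point of $M$ where $d\phi_1\ne0$ and a point of $S^2$ where
$d\phi_2\ne0$. In the complex case, require both $\partial\phi_2$ and
$\db\phi_2$ to be nonzero there. This is possible because $\phi_2$ is analytic
and not harmonic. Let $z$ be a holomorphic coordinate on $M$ and $w$ an affine
coordinate on $S^2$, centred at these points. Scale them so that the discs
$|z|\le4$ and $|w|\le4$ are small.

The map $\phi_2$ lifts to the universal cover of $N$, where we may move it by
any isometry. Arrange that both points are sent to the same point $o\in N$. In
normal coordinates at $o$, the two maps are
\[
\alpha_1(z)=\re(A_1z)+O(|z|^2),\qquad \alpha_2(w)=\re(A_2w)+O(|w|^2),
\]
with $A_1,A_2\in T_oN\otimes\C$. After rotating $\phi_2$ by an element of $G$,
we may assume that
\[
c:=2\pi\la A_1,A_2\ra\ne0.
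\]
In the real case this follows from the irreducibility of $\C^n$. In the
complex case it follows because $A_2$ has nonzero components in both of the
inequivalent irreducible summands.

Let $r=|\zeta|>0$ be small, and identify the coordinates by $zw=\zeta$. Fix a
smooth function $\varrho$ which is $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Put
$\varrho_1=\varrho(r^{-2/3}|z|)$, $\varrho_2=\varrho(r^{-2/3}|w|)$ and
$\tilde\alpha_j=\varrho_j\alpha_j$. Define $\phi_1\#_\zeta\phi_2$ to be
\[
\begin{cases}
\phi_1&\text{outside }\{|z|<r^{1/3}\},\\
\exp_o(\tilde\alpha_1+\tilde\alpha_2)&\text{on the neck }r^{2/3}\le|z|\le r^{1/3},\\
\phi_2(\zeta/z)&\text{on }\{|z|\le r^{2/3}\}.
\end{cases}
\]
This map is smooth and homotopic to $\phi_1$.

Cutting off each $\alpha_j$ changes its energy by $O(r^{4/3})$. So does
replacing the metric on the neck by the Euclidean one. In the cross term
$\int\la d\tilde\alpha_1,d\tilde\alpha_2\ra$, the nonlinear parts of the
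$\alpha_j$ also contribute $O(r^{4/3})$. The linear parts are harmonic.
Integrating by parts on both sides of $|z|=\sqrt r$ shows that they contribute
\[
-2\int_0^{2\pi}\la\re(A_1z),\re(A_2\zeta/z)\ra\,d\arg z=-\re(c\zeta).
\]
Hence
\begin{equation}\label{energy}
E(\phi_1\#_\zeta\phi_2)=E(\phi_1)+E(\phi_2)-\re(c\zeta)+O(r^{4/3}).
\end{equation}
The same formula holds, with the same error, if $\phi_1$ and $\phi_2$ are
modified outside the unit discs.

\step{2} {\it A holomorphic model.}
Trivialize the bundles near $o$ by radial parallel transport. The connection
form $\Gamma$ in this frame vanishes at $o$. So the bundles $V_1,V_2$ of
$\phi_1,\phi_2$ have $G_\C$-valued holomorphic frames
\[
g_1=1+O(|z|^2),\qquad g_2=1+O(|w|^2)
\]
on the two discs. We write spinors in these frames, with $\kappa$ trivialized
by $(dz)^{1/2}$ and $(dw)^{1/2}$.

Let $a_1,a_2$ be $\g$-valued $(0,1)$-forms of class $L^4$ on $M$ and $S^2$
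which vanish on the unit discs. Let $h\in G_\C$ be near $1$. For $\zeta\neq0$,
glue $(V_1,\db+a_1)$ to $(V_2,\db+a_2)$ by $h$. Up to a constant factor, a
spinor on the result is a pair satisfying
\begin{equation}\label{match}
\psi_1(z)=z^{-1}h\,\psi_2(\zeta/z)\qquad(r<|z|<1).
\end{equation}
For $W^{1,2}$ spinors $U_1$ on $M$ and $U_2$ on $S^2$, let $u_{1,k}$ and
$u_{2,k}$ be their Fourier coefficients on the unit circles. Put
\[
N_1=\sum_{k\ge0}\zeta^khu_{2,k}z^{-k-1},\qquad
N_2=\sum_{k\ge0}\zeta^{k+1}h^{-1}u_{1,k}w^{-k-1}.
\]
Let $\rho$ equal $1$ on each unit disc and $0$ outside the disc of radius $2$.
Define
\[
T(U_1,U_2)=\big((\db+a_j)U_j+(\db\rho+\rho a_j)N_j\big)_{j=1,2}\in L^2\oplus L^2.
\]
This operator is holomorphic in $x=(a_1,a_2,\zeta)$ and $h$, including at
$\zeta=0$. It is Fredholm of index zero, because both bundles have degree zero.

If $T(U_1,U_2)=0$, the $U_j$ are holomorphic on the unit discs. For
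$\zeta\ne0$, comparison of Laurent series shows that $\psi_j=U_j+\rho N_j$
satisfy \eqref{match}, and that they vanish only if $U_1=U_2=0$. So a kernel of
$T$ gives a nonzero holomorphic spinor on the glued bundle. For $\zeta=0$ the
operator is triangular, and $\db+a_1$ is invertible for small $a_1$. So in that
case $T$ has a kernel exactly when $\db+a_2$ has one.

Let $f(x,h)$ be a local determinant of $T$. Then $f(0,h)=0$. Suppose for the
moment that $f\not\equiv0$. Let $m\ge1$ be the least degree in $x$ whose Taylor
coefficient is not identically zero in $h$. This coefficient is nonzero at
points of $G$ arbitrarily near $1$, since $G$ is a real form of $G_\C$.
Rotating $\phi_2$ by $h_0\in G$ replaces $h$ by $hh_0$ in the model. After a
small rotation, which keeps $c\ne0$, we therefore have
\begin{equation}\label{order}
f(x,h)=f_m(x)+O\big(|x|^{m+1}+|h-1|\,|x|^m\big),\qquad f_m\ne0.
\end{equation}

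Now let $s_o$ be the geodesic symmetry at $o$. The map $-ds_o$ identifies the
bundles of $\phi_2$ and $s_o\circ\phi_2$ with their connections, and it is the
identity in the radial frame. Thus \emph{replacing $\phi_2$ by
$s_o\circ\phi_2$ leaves the model unchanged and replaces $c$ by $-c$.}

\step{3} {\it The bundle of $\phi_1\#_\zeta\phi_2$ is isomorphic to the model
with
\begin{equation}\label{err}
\|a_1\|_\infty+\|a_2\|_\infty=O(r^{4/3}),\qquad h=1+O(r|\log r|).
\end{equation}}

On the annulus $r/4<|z|<4$, use the frame $\tilde g_1\tilde g_2$, where
$\tilde g_j=\exp(\varrho_j\log g_j)$. It equals $g_1$ on one side of the neck
and $g_2$ on the other. In this frame the holomorphic structure is $\db+e$,
with $e$ supported in the neck.

We estimate $e$ in the cylindrical metric $|dz|/|z|$. In it, $\tilde\alpha_1$
and its derivative are $O(|z|)$, while $\tilde\alpha_2$ and its derivative are
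$O(|w|)$. Since $\Gamma(o)=0$,
\[
(\tilde\alpha_1+\tilde\alpha_2)^*\Gamma-\tilde\alpha_1^*\Gamma
-\tilde\alpha_2^*\Gamma=O(|z||w|)=O(r).
\]
The form $(\tilde\alpha_j^*\Gamma)^{0,1}+(\db\tilde g_j)\tilde g_j^{-1}$
vanishes outside the region where $\varrho_j$ varies, and it is $O(r^{4/3})$ in
that region. The commutator terms are $O(r^2)$. So $|e|\le Cr/|z|$ in the
Euclidean metric.

Solve $\db g_3=-eg_3$ on $\C$ with $g_3(\infty)=1$ by iterating the Cauchy
transform. The bound on $e$ and its support give
\begin{align*}
g_3&=1+O(r|\log r|)&&\text{everywhere},\\
g_3&=1+O(r^{4/3})&&\text{for }|z|\ge1,\\
g_3&=g_3(0)+O(r^{4/3})&&\text{for }|w|\ge1.
\end{align*}
In the real case $g_3$ is orthogonal, since $g_3^Tg_3$ is entire and tends to
$1$. The frame $\tilde g_1\tilde g_2g_3$ is holomorphic. Cut $g_3$ off to $1$
on $1\le|z|\le2$, and to $g_3(0)$ on $1\le|w|\le2$. This proves \eqref{err},
with $h=g_3(0)^{-1}$. The data depend continuously on $\zeta$, and they extend
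to $\zeta=0$ by $a_j=0$, $h=1$.

Suppose that we first modify $\phi_j$ outside the unit discs as in Lemma
\ref{osc}, producing small forms $a_j'$. The same change of frame then gives
the model with the same $h$ and with $a_j=a_j'+O(r^{4/3})$.

\step{4} {\it Conclusion.}
If $f\equiv0$, then $\phi_1\#_\zeta\phi_2\in\ZZ(M)$ for all small $\zeta\neq0$,
and \eqref{energy} proves the proposition. So assume \eqref{order}.

Since $\phi_2$ is analytic and not harmonic, there is a variation $\xi$ of
$\phi_2$, supported outside the closed unit disc, with $dE(\xi)=-1$. The
homogeneous polynomial $(s,\zeta)\mapsto f_m(0,sa_\xi,\zeta)$ on $\C^2$ has a
zero $(s_0,\zeta_0)\ne0$, which we normalize so that $s_0\in\{0,1\}$. If
$s_0=0$, then $\zeta_0$ can be any nonzero number, and we take
$\re(c\zeta_0)>0$. If $s_0=1$, we arrange that $\re(c\zeta_0)\ge0$ by applying
$s_o$ if necessary. In both cases
\[
c_0:=s_0+\re(c\zeta_0)>0.
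\]

Apply Lemma \ref{wind} at $x_0=(0,s_0a_\xi,\zeta_0)$. It gives $\varepsilon$
and $b=(b_1,b_2,b_3)$, where $b_3\in\C$ and $b_1,b_2$ are smooth and supported
outside the closed unit discs. For $|\lambda|\le1$, use \eqref{cheap} to modify
$\phi_1$ to $\phi_1'$ with the data $(0,b_1)$, and $\phi_2$ to $\phi_2'$ with
the data $(s_0\xi,b_2)$. Glue them with
$\zeta=t\zeta_0+t^{1+\varepsilon}\lambda b_3$.

Since $r=O(t)$ and $\varepsilon<\frac13$, Step 3 shows that the glued bundle is
the model with
\[
x=tx_0+t^{1+\varepsilon}(\lambda b+o(1)),\qquad h=1+O(t|\log t|).
\]
These data are continuous in $\lambda$, also where $\zeta=0$. By \eqref{order}
and Lemma \ref{wind}, for small $t$ there is a $\lambda$ with $f(x,h)=0$.

At this $\lambda$ we have $\zeta\ne0$. Otherwise $\zeta_0=0$ and $s_0=1$, and
then $\phi_2'\in\ZZ(S^2)$ would have energy at most $E_S-t+o(t)$, which is
impossible. Therefore $\phi_1'\#_\zeta\phi_2'\in\ZZ(M)$. By \eqref{cheap} and
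\eqref{energy}, its energy is at most $E(\phi_1)+E_S-c_0t+o(t)$.
\end{proof}

Let $\hh$ be a nontrivial homotopy class of maps $M\to N$. By \cite{ES,Ha}, it
contains a harmonic map $\phi_\hh$, which has least energy in $\hh$. This map
is unique, except for translations when its image is a closed geodesic. So all
harmonic maps in $\hh$ have isomorphic pull-back connections.

\begin{thm}[Existence theorem]\label{main}
Let $M$ be a closed Riemann surface with any spin structure. Let $N$ be a
closed real hyperbolic manifold of dimension at least three, or a closed
complex hyperbolic manifold of complex dimension at least two. Then every
nontrivial homotopy class $\hh$ of maps $M\to N$ contains a smooth
Dirac-harmonic map $(\phi,\Psi)$ with $\Psi\not\equiv0$.

If $\phi_\hh$ carries no harmonic spinor, the solution can be chosen so that
$\phi$ has least energy among all maps in $\hh$ which carry one. It is then
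coupled, and
\[
E(\phi_\hh)<E(\phi)<E(\phi_\hh)+E_S.
\]
\end{thm}

\begin{proof}
If $\phi_\hh$ carries a harmonic spinor, it carries one of pure chirality. For
such a spinor the coupling term vanishes, as in \cite{AG}, and we have a
solution.

Otherwise $\deg V=0$, so $\ZZ(M)\cap\hh$ consists of all the maps in $\hh$
which carry a harmonic spinor. By Proposition \ref{strict}, the infimum of $E$
on this set is less than $E(\phi_\hh)+E_S$. A minimizing sequence has a weak
limit $\phi\in\hh$, and $E(\phi)\ge E(\phi_\hh)$. The second alternative of
Lemma \ref{conc} is therefore impossible, and $\phi$ is a constrained
minimizer.

Since $\hh$ is nontrivial and $N$ is aspherical, $M$ has positive genus. By
Corollary \ref{reg} and Theorem \ref{minDH}, $(\phi,\Psi)$ is a smooth
Dirac-harmonic map for some $\Psi\not\equiv0$. The harmonic maps in $\hh$ carry
no harmonic spinor. So $\phi$ is not harmonic, and $E(\phi)>E(\phi_\hh)$.
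\end{proof}

Every Riemann surface has a spin structure with $H^0(\kappa)=0$. For such a
spin structure, the coupled case occurs infinitely often.

\begin{cor}
Let $N$ be as in Theorem \ref{main}. If $M$ has positive genus and
$H^0(M,\kappa)=0$, then infinitely many homotopy classes of maps $M\to N$
contain a coupled Dirac-harmonic map.
\end{cor}

\begin{proof}
Let $c:\R/\mathbb Z\to N$ be a closed geodesic with holonomy $A$, and let
$\theta:M\to\R/\mathbb Z$ be nonconstant and harmonic. The maps
$c\circ(k\theta)$ are harmonic. For $k\geq1$ their energies are distinct, so
their classes are distinct. Choose $k_j\to\infty$ with $A^{k_j}\to1$. The
corresponding pull-back bundles are sums of flat line bundles which tend to
the trivial one. By semicontinuity, these maps carry no harmonic spinor for
large $j$. Now apply Theorem \ref{main}.
\end{proof}

\begin{rem}
We make no assertion about the null-homotopic class, where the interaction
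term in \eqref{energy} is absent. When $\phi_\hh$ carries a harmonic spinor, we
do not claim that $\hh$ also contains a coupled solution. Finally, Proposition
\ref{strict} uses the symmetries of the universal cover of $N$ to move the
bubble onto the harmonic map. The proof does not cover targets of variable
negative curvature.
\end{rem}

\end{document}
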